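# Minimax estimation of survival from capture–recapture data with an arbitrary capture process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimates of survival in open populations are biased by individual heterogeneity, trap response and temporary emigration. Existing corrections need a model for these effects or auxiliary data. We show that neither is required for time-specific survival. We allow capture probabilities to depend arbitrarily on the animal, the occasion and the whole capture history, and obtain from an empirical likelihood an explicit estimator with no tuning parameter. It is uniformly consistent, as the number of animals and the length of follow-up grow, whenever the gaps between captures have a summable tail bound. When capture probabilities are bounded below, we determine the minimax risk up to constants and show that the estimator attains it. The rate is parametric if the smallest capture probability exceeds the largest probability of death, and slower otherwise. In the parametric regime, the empirical likelihood ratio has a chi-square limit. For gap tails of order $k^{-\alpha}$, we find the minimax rate when $\alpha>1$ and show that survival is not identified when $\alpha<1$.

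## 1 Introduction

Long-term marking studies are a principal source of information on survival in wild populations. Their standard analysis is the Cormack–Jolly–Seber (CJS) model [3, 7, 19], in which all marked animals alive at a given occasion have the same probability of capture. This assumption commonly fails in three ways: (1) animals differ in catchability, (2) they respond to previous captures, or (3) they leave the study area and return later.

The resulting bias has been studied since the work of Cormack [4] and Carothers [2], and each departure has its own remedy. Pollock [16] and Pradel [18] let capture probabilities depend on recent captures. Pledger et al. [15] used finite mixtures for heterogeneity; see [5] for a review. Temporary emigration is usually handled with repeated samples within each season or with auxiliary observations [8, 9]. Even then, survival estimates near the end of a study can suffer from a "terminal bias" [14].

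These methods leave a basic question open. Can time-specific survival be estimated from ordinary capture histories with no model for the capture process, and if so, how accurately? For the size of a closed population, heterogeneity alone already destroys identifiability [12]. To our knowledge, neither a consistent estimator nor a minimax rate has been established for survival in this generality.

The closest work comes from fisheries. Hearn et al. [6] estimated a *constant* natural mortality rate under variable fishing intensity, by weighting each tag return by its inverse survival probability. They assumed that the experiment continues until no tagged fish remain. Leigh [10] showed that their estimator maximizes a likelihood, derived its variance and identified cases in which it behaves poorly. Leigh et al. [11] combined it with multi-year recovery models having a nonparametric fishing mortality function. Our estimating equation is a time-varying version of that of [6]. We solve it backwards in time, as in virtual population analysis [17].

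In this article we answer the question above. Every interval has its own survival probability, the study may end while marked animals remain alive, and the capture process is otherwise restricted only by a lower bound or a tail condition. We give a uniformly consistent estimator, matching upper and lower risk bounds, and a likelihood ratio confidence interval. The bounds also determine the order of the terminal bias that no method can remove. The main difficulties are that the number of survival parameters is unbounded and that the inverse weights may have infinite variance. We handle both by coupling time-inhomogeneous renewal processes, a technique developed by Thorisson [20].

Section 2 presents the model, the estimator and the results. Section 3 gives an exact numerical example, and Section 4 discusses the scope of the results. All proofs are in the supplementary information that follows.

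## 2 Empirical likelihood inference for survival

### 2.1 Model and data

There are $K$ capture occasions. At each occasion $s<K$, $n$ new animals are marked and released, and every recaptured animal is released again. Animals behave independently.

An animal alive at $s$ survives to $s+1$ with probability $\phi_s$, whatever its capture history. As usual, permanent emigration counts as death. We assume that $\phi_s\in[a,b]$ for fixed $0<a<b<1$, and write
$$S(s,u)=\phi_s\cdots\phi_{u-1},\qquad S(s,s)=1 .$$

If animal $i$ is alive at $s$, it is caught with probability $\pi_{is}$, which is an arbitrary function of its earlier capture history. Latent traits or states that affect capture but not survival are covered, since they can be integrated out.

Equivalently, each animal has a *schedule*, the set of occasions at which it would be caught if it never died, and an independent lifetime. For notation only, we append unobserved occasions $K+1,K+2,\dots$ that belong to every schedule, and set $\phi_s=b$ for $s\ge K$.

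Let $I_{is}$ indicate that animal $i$ is released at $s$, and let $T_{is}$ be the first occasion after $s$ in its schedule. Let $R_s=\sum_iI_{is}$, and let $m_{su}$ be the number of these animals next caught at $u$. Then
$$R_s\ge n,\qquad \mathbb E R_s\le n/(1-b).$$
Define the pooled *gap distribution*
$$Q(s,u)=\frac{\sum_iP(I_{is}=1,\,T_{is}=u)}{\mathbb ER_s},\qquad s<K,$$
and put $Q(s,s+1)=1$ for $s\ge K$. Independence of schedules and lifetimes gives
$$\mathbb E\,m_{su}=\mathbb E R_s\;Q(s,u)\,S(s,u).\tag{1}$$

Fix $p\in(0,1)$ and put $q=1-p$. We consider two classes of models.

* The class $\mathcal P(p)$ consists of all models with $\pi_{is}\ge p$ for every animal, occasion and history.
* For a nonincreasing sequence $\rho=(\rho_k)_{k\ge1}$, the class $\mathcal G(p,\rho)$ consists of all models with
$$Q(s,s+1)\ge p,\qquad \sum_{u>s+k}Q(s,u)\le\rho_k\qquad(s,k\ge1).$$

The first class is contained in the second with $\rho_k=q^k$. It includes Markovian temporary emigration when the probabilities of staying, of returning and of capture on site are bounded below. The second class allows capture probabilities arbitrarily close to zero.

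Our target is $\phi_t$, and $d=K-t\ge1$ denotes the length of follow-up.

### 2.2 Empirical likelihood

Write $f(s,u)=Q(s,u)S(s,u)$ for $s<u\le K$, $F_s=\sum_uf(s,u)$ and $M_s=\sum_{u\le K}m_{su}$. Each release contributes a binomial factor for the number $M_s$ of animals seen again, and a biased-sampling factor for the occasions at which they are seen. Liu et al. [13] used this factorization for closed populations. The log-likelihood is
$$\ell(f)=\sum_{s<K}\Big\{(R_s-M_s)\log(1-F_s)+\sum_{u\le K} m_{su}\log f(s,u)\Big\}.$$
It is exact if capture probabilities depend only on the current occasion and the occasion of last capture. Otherwise it is a working likelihood, and none of our results assumes that it is exact.

Following Owen [1], we let $Q(s,\cdot)$ charge only occasions with $m_{su}>0$. Thus $f$ ranges over nonnegative arrays with $F_s\le1$ that vanish where $m_{su}=0$. The constraint $\sum_uQ(s,u)=1$ becomes
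$$\sum_{u\le K} f(s,u)/S(s,u)=1 .$$
These equations are solved by $\phi_t=\Theta_t(f)$, where
$$h_K=1,\qquad h_s=\sum_{u=s+1}^Kf(s,u)h_u,\qquad \Theta_t(f)=\frac{h_t}{h_{t+1}}.\tag{2}$$
If $M_s=0$, we restart the recursion with $h_s=1$.

The likelihood is maximized at $\widehat f(s,u)=m_{su}/R_s$, and we propose the estimator
$$\widehat\phi_t=\min\{1,\Theta_t(\widehat f)\}.$$
It uses none of $a$, $b$, $p$ or $\rho$. The empirical likelihood ratio function of $\phi_t$ is
$$\Lambda_t(\phi)=\inf\{\Lambda(f):\Theta_t(f)=\phi\},\qquad \Lambda(f)=2\{\ell(\widehat f)-\ell(f)\}.$$

The recursion starts as if every survivor were caught by occasion $K$, which is false. The following results show that it forgets this error.

### 2.3 Consistency and the minimax rate

**Theorem 1.** *If $\sum_k\rho_k<\infty$, then*
$$\sup_{\mathcal G(p,\rho)}\mathbb E|\widehat\phi_t-\phi_t|\to0\qquad\text{as }\min(n,d)\to\infty .$$

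No relation between $n$ and $K$ is needed. The condition holds under any distribution of catchability, because an animal that is rarely recaptured is also rarely marked.

**Corollary 1.** *Let $\mu$ be any probability distribution on $(0,1]$. Suppose that each marked animal has a trait $\theta$, independent of its lifetime, whose density with respect to $\mu$ is at most $B\theta$. Suppose that its capture probabilities, given $\theta$ and any history, lie in $[c_0\theta,\theta]$, where $c_0>0$. Then $\widehat\phi_t-\phi_t\to0$ in probability as $\min(n,d)\to\infty$.*

For the class $\mathcal P(p)$, define
$$r_n=\begin{cases}n^{-1/2},&q<a,\\ (\log n/n)^{1/2},&q=a,\\ n^{-\log q/\log(aq)},&q>a.\end{cases}$$

**Theorem 2.** *There is a constant $C=C(a,b,p)$ such that, for all $n\ge2$ and $1\le t<K$,*
$$C^{-1}(r_n+q^d)\le\inf_{\widetilde\phi}\sup_{\mathcal P(p)}\mathbb E|\widetilde\phi-\phi_t|\le\sup_{\mathcal P(p)}\mathbb E|\widehat\phi_t-\phi_t|\le C(r_n+q^d).$$
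*The infimum is over all estimators based on the complete capture histories. Moreover, $\mathcal P(p)$ contains two models that give the data the same distribution and whose values of $\phi_t$ differ by at least $C^{-1}q^d$.*

The term $q^d$ is therefore the order of the unavoidable terminal bias. It falls below $r_n$ once $d$ exceeds a multiple of $\log n$. The condition $q<a$ says that the smallest capture probability $p$ exceeds the largest probability of death $1-a$.

### 2.4 Confidence intervals

Let $G(s,u)$ be the probability that the Markov chain with transition kernel $Q$, started at $s$, visits $u$. Thus $G(s,s)=1$ and $G(s,u)=0$ for $u<s$. Define
$$w_u=G(t,u)-G(t+1,u),\qquad V_u=\sum_{v>u}\frac{Q(u,v)}{S(u,v)}-1,\qquad \sigma^2=\phi_t^2\sum_{u=t}^{K-1}\frac{w_u^2V_u}{\mathbb ER_u}.$$

**Theorem 3.** *Suppose that $q<a$. Along any sequence of models in $\mathcal P(p)$ with $n\to\infty$ and $n^{1/2}q^d\to0$, the following hold.*

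*(a) $\sigma$ is of exact order $n^{-1/2}$, and $(\widehat\phi_t-\phi_t)/\sigma$ converges in distribution to $N(0,1)$.*

*(b) For each $c>0$, the set $\{\phi:\Lambda_t(\phi)\le c\}$ is an interval with endpoints $\widehat\phi_t\pm c^{1/2}\sigma+o_p(n^{-1/2})$. Hence $\Lambda_t(\phi_t)$ converges in distribution to $\chi_1^2$.*

The interval needs neither a variance estimate nor a scaling constant, although the likelihood may be misspecified.

### 2.5 An extension to heavy-tailed gaps

In Corollary 1, a beta distribution $\mu$ with first shape parameter $\alpha_0$ gives $\rho_k=O(k^{-1-\alpha_0})$. Polynomial tails are therefore of practical interest.

**Theorem 4.** *Let $\rho_k=Bk^{-\alpha}$ with $B>0$.*

*(a) If $\alpha>1$, the minimax mean absolute error over $\mathcal G(p,\rho)$ and the maximum mean absolute error of $\widehat\phi_t$ are both of exact order $\{\min(d,\log n)\}^{-\alpha}$, uniformly in $n\ge3$ and $1\le t<K$.*

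*(b) If $0<\alpha<1$, there are an occasion $t$ and two specifications of survival and capture probabilities, with different values of $\phi_t$, that belong to $\mathcal G(p,\rho)$ and give the data the same distribution for all $n$ and $K>t$.*

In part (b), the failure persists in an infinitely long study, even though an animal that stays alive is certain to be caught again.

## 3 Numerical example

Let $\phi_s=0.8$. Suppose that a live animal is caught with probability $0.6$ if it was caught at the previous occasion, and with probability $0.15$ otherwise. Far from the end of the study, the probability of next being seen $k$ occasions after release is
$$f_1=0.48,\qquad f_k=0.0384\times0.68^{k-2}\quad(k\ge2).$$
Put $F=\sum_k f_k=0.6$ and $\zeta=\sum_k(k-1)f_k/F=0.625$. As $n$ and then $t$ and $d$ tend to infinity, the CJS estimator converges to $(F+\zeta)/(1+\zeta)=0.754$. It overstates mortality by 23%, however long the study.

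For fixed $d$, our estimator converges to $0.8\,G(t,K)/G(t+1,K)$, where $G(K-d,K)=(3+8\times0.45^d)/11$. Its limits are as follows.

| Follow-up $d$ | 4 | 6 | 8 | 10 | $\infty$ |
|---|---|---|---|---|---|
| Limit of $\widehat\phi_t$ | 0.714 | 0.779 | 0.796 | 0.799 | 0.800 |

The bias is large near the end of the study and decays geometrically away from it.

## 4 Conclusion and discussion

Time-specific survival can be estimated from ordinary capture histories without modelling the capture process. The recursion (2) attains the minimax rate both when capture probabilities are bounded below and when gaps have summable polynomial tails, and it need not be told which case holds. Our upper bounds use the marking design only through $R_s\ge n$ and $\mathbb ER_s=O(n)$, so they also cover unequal cohorts of comparable size.

Survival must be common to the animals analysed. Observed differences in survival can be handled by stratification, but unobserved differences are outside our model. We have proved optimality of rates and not of constants. The boundary case $\alpha=1$ in Theorem 4, and confidence intervals for $q\ge a$, are not treated here.

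## Supplementary information

Below, $C$ denotes a constant depending only on the class and, where it appears, on the threshold $c$. The upper bounds are trivial for bounded $n$, so in their proofs we take $n$ large.

### S1 Coupling of the gap chain

**Lemma 1.** *Let $\rho$ be summable. There are $\gamma\in(0,p]$ and a nonincreasing sequence $\kappa_k\to0$, with $\kappa_0=1$, such that the following hold throughout $\mathcal G(p,\rho)$.*

*(a) $G(s,u)\ge\gamma$ for all $u\ge s$.*

*(b) The chains started at $s$ and $s+1$ can be coupled so that, with probability at least $1-\kappa_k$, they visit a common occasion no later than $s+k$ and coincide afterwards. In particular, $|G(s,u)-G(s+1,u)|\le\kappa_{u-s}$.*

*If $\rho_k=Bk^{-\alpha}$ with $\alpha>1$, then $\kappa_k=O(k^{-\alpha})$. In $\mathcal P(p)$, we may take $\gamma=p$ and $\kappa_k=q^k$.*

*Proof.* Put $\bar\rho_j=\sum_{k\ge j}\rho_k$ and choose $J$ with $\bar\rho_J\le1/2$. The chain jumps from an occasion at most $u-J$ to one beyond $u$ with probability at most $\bar\rho_J$. Otherwise it visits $\{u-J+1,\dots,u\}$, and from there it reaches $u$ by unit steps with probability at least $p^J$. This proves (a) with $\gamma=p^J/2$.

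For (b), advance the trailing chain until it reaches or passes the other, and repeat. Once they meet, move them together. Let $Y_i$ be their distance after round $i$, with $Y_0=1$. Given the past and $Y_{i-1}=y\ge1$, we have $Y_i=0$ with probability at least $\gamma$, and
$$P(Y_i>k\mid\text{past})\le\sum_{j=1}^y\rho_{k+j}\le y\rho_{k+1},\qquad k\ge0.\tag{3}$$
Summing the first bound over $k$ gives
$$\mathbb E(Y_i\mid\text{past})\le\sum_{j\le y}\bar\rho_j\le y/2+B_0$$
for a constant $B_0$, since $\bar\rho_j\to0$. Thus the expectation of $Y_i+(2B_0/\gamma)1\{Y_i>0\}$ contracts by the factor $1-\gamma/2$ in each round, and $\mathbb EY_i\le C(1-\gamma/2)^i$.

The chains meet at $s+1+\sum_{i\ge1}Y_i$. If this exceeds $s+k$, then $Y_i\ge k/\{i(i+1)\}$ for some $i\ge1$. By (3), the probability of this event is at most
$$C\sum_{i\ge1}(1-\gamma/2)^i\rho_{\lceil k/\{i(i+1)\}\rceil}.$$
This tends to zero by dominated convergence, and it is $O(k^{-\alpha})$ in the polynomial case.

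In $\mathcal P(p)$, we have $Q(s,u)\ge p\sum_{v\ge u}Q(s,v)$. Attach an independent uniform variable to each occasion. Let a chain whose last visit was $s$ visit $u$ when the variable at $u$ is at most $Q(s,u)/\sum_{v\ge u}Q(s,v)$. Every chain then visits every later occasion whose variable is at most $p$. This gives $\gamma=p$ and $\kappa_k=q^k$. ∎

### S2 Sampling errors

Fix $c\ge0$ and let $\mathcal F_c=\{f:\Lambda(f)\le c\}$, so that $\mathcal F_0=\{\widehat f\}$. For $s<u\le K$, put
$$Q_f(s,u)=\frac{f(s,u)}{S(s,u)},\qquad \widehat Q=Q_{\widehat f},\qquad e(s,u)=\sup_{f\in\mathcal F_c}|Q_f(s,u)-Q(s,u)|.$$
Set $e(s,u)=0$ for $u>K$. Define $\widehat Q(s,K+1)$ in the same way as the other entries, from the unobserved count $m_{s,K+1}$.

**Lemma 2.** *For $s<K$ and any set $A\subset\{s+1,\dots,K+1\}$,*
$$\mathbb E\Big\{\sum_{u\in A}(\widehat Q-Q)(s,u)\Big\}^2\le\frac Cn\sum_{u\in A}\frac{Q(s,u)}{S(s,u)}.\tag{4}$$
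*Moreover,*
$$\mathbb E\,e(s,u)^2\le\frac{C\,Q(s,u)}{n\,a^{u-s}},\qquad\text{and}\qquad \mathbb E\,e(s,u)\le C\,Q(s,u)\ \text{ if }c=0.\tag{5}$$

*Proof.* The sum in (4), multiplied by $R_s$, equals
$$\sum_iI_{is}\Big[\frac{1\{T_{is}\in A,\ i\text{ is alive at }T_{is}\}}{S(s,T_{is})}-\sum_{u\in A}Q(s,u)\Big].$$
The terms are independent. By (1), their means sum to zero and their second moments sum to at most $2\,\mathbb ER_s\sum_{u\in A}Q(s,u)/S(s,u)$. Since $R_s\ge n$ and $\mathbb ER_s\le Cn$, (4) follows.

Next, $\Lambda(f)$ is the sum over $s$ of $2R_s$ times the Kullback–Leibler divergence between the $s$th rows of $\widehat f$ and $f$, each completed by the cell "never seen again". This divergence dominates the squared Hellinger distance. Hence $|f^{1/2}-\widehat f^{1/2}|\le\{c/(2R_s)\}^{1/2}$ in row $s$, for all $f\in\mathcal F_c$.

Every nonzero entry of that row of $\widehat f$ is at least $1/R_s$, so $|f-\widehat f|\le C(\widehat f/n)^{1/2}$ entrywise. Also $\mathbb E\widehat f\le CQS$ by (1). These facts and (4) give (5). ∎

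Define
$$L=\Big\lceil\frac{3\log n}{-\log\max(b,q)}\Big\rceil,\qquad j_0=\Big\lfloor\frac{\log n}{-4\log a}\Big\rfloor,\qquad U=\{u:t\le u\le t+4L,\ u<K\}.$$
Let $\Omega$ be the event that

* $m_{uv}=0$ whenever $u\in U$ and $u+L<v\le K$, and
* $\sum_{u\in U}\sum_{k\le j_0}e(u,u+k)\le\gamma/4$.

The first requirement fails with probability at most $CLnb^L$. By (5), the sum in the second has second moment at most $CL^4n^{-3/4}$. Therefore
$$P(\Omega^c)\le Cn^{-2/3}.\tag{6}$$

Since $\rho$ is monotone and summable, $L\rho_{j_0}\to0$. Thus, for large $n$, on $\Omega$ and for all $f\in\mathcal F_c$,
$$\sum_{u\in U}\sum_{v\le K}\{Q(u,v)-Q_f(u,v)\}_+\le\gamma/2.\tag{7}$$
In particular $Q_f(u,u+1)>0$ for $u\in U$, so the recursion is not restarted in $U$.

### S3 Stability of the recursion

For $f\in\mathcal F_c$, put $x_u=h_u/S(u,K)>0$. On $\Omega$,
$$x_u=\sum_{v\le K}Q_f(u,v)x_v\quad(u\in U),\qquad \frac{\Theta_t(f)}{\phi_t}=\frac{x_t}{x_{t+1}}.$$

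**Lemma 3.** *Let $t\le s\le t+2L$ and $s<K$. Put $z=\min(s+L,K)$ and $z'=\min(s+2L,K)$. On $\Omega$, uniformly in $f\in\mathcal F_c$,*
$$x_v\le(2/\gamma)\,x_u\qquad(s\le u\le v\le z'),\tag{8}$$
*and*
$$\frac{x_s}{x_{s+1}}-1=\sum_{u=s}^{z-1}\{G(s,u)-G(s+1,u)\}\sum_{v=u+1}^{z'}(Q_f-Q)(u,v)\frac{x_v}{x_{s+1}}+O(\kappa_{z-s}).\tag{9}$$

*Proof.* Let $Q^-=\min(Q,Q_f)$. Iterating the equations for $x$ gives $x_u\ge G^-(u,v)x_v$, where $G^-(u,v)$ is the sum, over paths from $u$ to $v$, of the products of the entries of $Q^-$.

This sum is the probability that the $Q$-chain reaches $v$ when each step is retained with probability $Q^-/Q$ and the chain is killed otherwise. No occasion is visited twice, so (7) bounds the probability of killing on the way to $v$ by $\gamma/2$. Hence $G^-(u,v)\ge G(u,v)-\gamma/2\ge\gamma/2$, which proves (8).

Now set $\widetilde x_v=x_v$ for $v\le z'$ and $\widetilde x_v=0$ for $v>z'$. On $\Omega$, a row $u\in[s,z)$ of $Q_f$ has no mass beyond $z'$. Therefore
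$$\widetilde x_u=\sum_vQ(u,v)\widetilde x_v+g_u,\qquad g_u=\sum_{v=u+1}^{z'}(Q_f-Q)(u,v)x_v .$$
Iteration shows that, for $y\in\{s,s+1\}$,
$$x_y=\sum_{u=s}^{z-1}G(y,u)g_u+\mathbb E_y\widetilde x_{X}.$$
Here $X$ is the first occasion not less than $z$ visited by the chain started at $y$, and $\mathbb E_y$ averages over the chain only. By Lemma 1(b) and (8), the two expectations differ by at most $\kappa_{z-s}(2/\gamma)x_{s+1}$. Subtracting gives (9). ∎

Put $\Delta_u=\sum_{k\le2L}e(u,u+k)$. Lemmas 1 and 3 give
$$\Big|\frac{x_s}{x_{s+1}}-1\Big|\le C\Big(\sum_{u=s}^{z-1}\kappa_{u-s}\Delta_u+\kappa_{z-s}\Big).\tag{10}$$

A finer expansion is needed when $q\le a$. Define
$$\varepsilon_u(f)=\sum_{v=u+1}^K(Q_f-Q)(u,v),\qquad \beta_d=\sum_{\substack{i,j,k\ge0\\ i+j+k=d}}q^{i+j}(q/a)^{k/2}.$$
The sequence $\beta_d$ is bounded if $q=a$ and tends to zero if $q<a$.

**Lemma 4.** *In $\mathcal P(p)$ with $q\le a$, there is a random variable $Z\ge0$ with*
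$$\mathbb EZ\le C(L^5/n+q^d+\beta_dn^{-1/2})$$
*such that, on $\Omega$ and with $z=\min(t+L,K)$,*
$$\sup_{f\in\mathcal F_c}\Big|\frac{\Theta_t(f)}{\phi_t}-1-\sum_{u=t}^{z-1}w_u\varepsilon_u(f)\Big|\le Z.$$

*Proof.* Let $D=\sum_{u\in U}\Delta_u$. Since $Q(u,u+k)\le q^{k-1}$, (5) gives $\mathbb ED^2\le CL^4/n$.

Let $t<s<z'=\min(t+2L,K)$. By (8) and (10),
$$|x_s-x_{s+1}|\le C(D+q^L+q^{K-s})\,x_{t+1}.$$
Summing over $s$ gives
$$|x_v/x_{t+1}-1|\le C(LD+Lq^L+q^{K-v}),\qquad t<v\le z'.$$

Use this to replace $x_v/x_{t+1}$ by 1 in (9) at $s=t$. Extending the inner sum from $z'$ to $K$ changes it by at most $q^L$. The total error is at most
$$Z=C\Big\{LD^2+Lq^LD+q^L+q^d+\sum_{t\le u<v\le K}q^{u-t}q^{K-v}e(u,v)\Big\}.$$
By (5), the last sum has mean at most $C\beta_dn^{-1/2}$. Since $q^L\le n^{-3}$, the bound on $\mathbb EZ$ follows. ∎

### S4 Upper bounds in Theorems 1, 2 and 4

Take $c=0$. From (6) and (10),
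$$\mathbb E|\widehat\phi_t-\phi_t|\le C\Big\{n^{-2/3}+\kappa_{\min(L,d)}+\max_u\mathbb E\Delta_u\sum_{k<L}\kappa_k\Big\}.\tag{11}$$
By (5), for every integer $j\ge1$,
$$\mathbb E\Delta_u\le C\Big[\sum_{k\le j}\Big\{\frac{Q(u,u+k)}{na^k}\Big\}^{1/2}+\rho_j\Big].\tag{12}$$

With $j=j_0$, the right side of (12) is at most $C(Ln^{-3/8}+\rho_{j_0})$. Theorem 1 follows because $\sum_{k<L}\kappa_k\le L$ and $L\rho_{j_0}\to0$.

In Theorem 4(a), $\kappa_k=O(k^{-\alpha})$ is summable and $\rho_{j_0}=O\{(\log n)^{-\alpha}\}$. So (11) gives the stated upper bound.

In $\mathcal P(p)$, we have $\kappa_k=q^k$, and (12) is at most $C\{n^{-1/2}\sum_{k\le j}(q/a)^{k/2}+q^j\}$. This is $O(r_n)$ if $q<a$ and $j=L$. It is also $O(r_n)$ if $q>a$ and $j=\lceil-\log n/\log(aq)\rceil$.

If $q=a$, use Lemma 4 instead. On $\Omega$, $\varepsilon_u(\widehat f)$ differs by at most $q^L$ from the same sum restricted to $v\le u+L$. By (4), the restricted sum has second moment at most $CL/n$. Since $|w_u|\le q^{u-t}$, the risk is at most $C\{(L/n)^{1/2}+q^d\}$. This completes the upper bound in Theorem 2. ∎

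### S5 Proof of Corollary 1

Let $g\le B\theta$ be the density of an animal's trait. Necessarily $B\ge1$, and
$$\int\theta g\,d\mu\ge B^{-1}\int g^2d\mu\ge B^{-1}.$$
Given $\theta$, a later occasion belongs to the schedule with probability in $[c_0\theta,\theta]$. Hence, given release at any occasion, the trait has density at most $B'\theta$, where $B'=B^2/c_0$.

The displayed inequality, applied to this conditional density, shows that the trait has conditional mean at least $1/B'$. Therefore $Q(s,s+1)\ge c_0/B'$, and we may take
$$\rho_k=B'\int\theta(1-c_0\theta)^kd\mu(\theta).$$
This sequence has sum at most $B'/c_0$, so Theorem 1 applies. ∎

### S6 Proof of Theorem 3

*Part (a).* We have $1/b-1\le V_u\le C$, $w_t=1$ and $|w_u|\le q^{u-t}$. Hence $\sigma^2$ is of exact order $1/n$. Put
$$\xi_{iu}=I_{iu}\Big[\frac{1\{i\text{ is alive at }T_{iu}\}}{S(u,T_{iu})}-1\Big].$$

Condition on the schedule of animal $i$. Then $\xi_{iu}$ has mean zero given the animal's survival status up to $u$, and each $\xi_{iu'}$ with $u'<u$ is a function of that status whenever $u$ is in the schedule. If $u$ is not in the schedule, $\xi_{iu}=0$. So the $\xi_{iu}$ are centred and uncorrelated. Moreover,
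$$\sum_i\mathbb E\xi_{iu}^2=V_u\,\mathbb ER_u,\qquad \sum_i\mathbb E|\xi_{iu}|^{2+\eta}\le Cn,\tag{13}$$
for any fixed $\eta>0$ with $q<a^{1+\eta}$.

By construction,
$$R_u^{-1}\sum_i\xi_{iu}=\varepsilon_u(\widehat f)+(\widehat Q-Q)(u,K+1).$$
By (4), the last terms, weighted by $|w_u|$, have total mean absolute value at most $C\beta_dn^{-1/2}$. Since $\operatorname{var}(R_u)\le Cn$, replacing $R_u$ by $\mathbb ER_u$ costs $O(1/n)$ in mean absolute value for each $u$. The terms with $u\ge t+L$ are negligible because $|w_u|\le q^{u-t}$. Lemma 4 therefore gives
$$\widehat\phi_t-\phi_t=\sum_i\psi_i+o_p(n^{-1/2}),\qquad \psi_i=\phi_t\sum_{u=t}^{K-1}\frac{w_u\xi_{iu}}{\mathbb ER_u}.$$

The $\psi_i$ are independent and centred, and their variances sum to $\sigma^2$. Minkowski's inequality and (13) give $\sum_i\mathbb E|\psi_i|^{2+\eta}=O(n^{-1-\eta})$. Lyapunov's theorem now proves (a).

*Part (b).* The set $\mathcal F_c$ is compact and convex, and $\Theta_t$ is continuous on it. Thus $\{\phi:\Lambda_t(\phi)\le c\}=\Theta_t(\mathcal F_c)$ is an interval. Put $y_u=\varepsilon_u(f)-\varepsilon_u(\widehat f)$. By Lemma 4, uniformly on $\mathcal F_c$,
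$$\Theta_t(f)=\widehat\phi_t+\phi_t\sum_{u=t}^{z-1}w_uy_u+o_p(n^{-1/2}).$$
Fix $J$. By (5), the supremum over $\mathcal F_c$ of the absolute contribution of the rows $u\ge t+J$ has mean at most $Cq^Jn^{-1/2}$.

Consider one of the first $J$ rows. Give each animal released at $u$ the value $W_i=1/S(u,T_{iu})$ if it is seen again, and $W_i=0$ otherwise. With probability tending to one, some of these animals are never seen again. The smallest contribution of row $u$ to $\Lambda(f)$ for a given $y_u$ is then the ordinary empirical likelihood ratio statistic for the mean of the $W_i$, evaluated at $\bar W+y_u$.

We follow the expansion in [1]. By (13) and $d\to\infty$, we have $\max_iW_i=o_p(n^{1/2})$, and the sample variance of the $W_i$ is $V_u+o_p(1)$. Let $n^{1/2}y_u$ range over a bounded set. The optimal weights are
$$R_u^{-1}\{1+\lambda(W_i-\bar W-y_u)\}^{-1},\qquad \lambda=-y_u/V_u+o_p(n^{-1/2}).$$
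Taylor expansion shows that the statistic is $R_uy_u^2/V_u+o_p(1)$, uniformly on this set. The statistic is convex in $y_u$ and vanishes at zero, so the constraint $\Lambda(f)\le c$ confines $n^{1/2}y_u$ to a bounded set with probability tending to one.

The rows of $f$ vary independently. By the Cauchy–Schwarz inequality, the extreme values of $\sum_{u<t+J}w_uy_u$ on $\mathcal F_c$ are therefore
$$\pm\Big(c\sum_{u=t}^{t+J-1}w_u^2V_u/R_u\Big)^{1/2}+o_p(n^{-1/2}).$$
Since $R_u/\mathbb ER_u\to1$ in probability, letting $J\to\infty$ gives the stated endpoints. Together with (a), they give the chi-square limit. ∎

### S7 Lower bounds in Theorems 2 and 4(a)

Set $\phi_s=a$ for $s\ne t$. Let a live animal be caught with certainty unless its last capture was at $t$. The model is then specified by
$$\nu_k=\phi_tQ(t,t+k),\qquad 1\le k\le d+1.$$
Indeed, $\phi_t=\sum_k\nu_k$, and the remaining capture probabilities are the hazards $\nu_k/\sum_{j\ge k}\nu_j$. An animal released at $t$ is next seen at $t+k\le K$ with probability $f_k=\nu_ka^{k-1}$.

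Start from a vector $\nu$ with sum $b$, and put
$$\nu_k'=\nu_k(1-\delta_k),\qquad 0\le\delta_1\le\dots\le\delta_{d+1}\le\delta\le1-a/b .$$
No hazard decreases, so $\nu'$ stays in whichever class contains $\nu$. The parameter $\phi_t$ falls by $\sum_k\nu_k\delta_k$.

The likelihood ratio of the complete capture histories involves only the outcomes of the releases at $t$. Under $\nu$, such an animal is never seen again with probability at least $1-b$. Bounding the Kullback–Leibler divergence of each outcome by its chi-square divergence gives
$$\mathrm{KL}\le\mathbb ER_t\Big\{\sum_{k\le d}f_k\delta_k^2+\frac{(\sum_{k\le d}f_k\delta_k)^2}{1-b}\Big\}\le\frac{n}{(1-b)^2}\sum_{k\le d}\nu_ka^{k-1}\delta_k^2.\tag{14}$$
If this is at most $1/2$, Pinsker's inequality and Le Cam's two-point argument show that every estimator has mean absolute error at least $\frac14\sum_k\nu_k\delta_k$ in one of the two models.

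*Theorem 2.* Take $\nu_k=bpq^{k-1}$ for $k\le d$ and $\nu_{d+1}=bq^d$.

First let $\delta_k=0$ for $k\le d$ and $\delta_{d+1}=\delta$. The data have the same distribution in both models, and $\phi_t$ changes by $\delta bq^d$.

Next put $H_l=\sum_{j=0}^l(q/a)^j$, and let $l$ be the least integer with $na^{2l}H_l\le1$. Then $l\ge1$, and minimality gives
$$a^2<na^{2l}H_l\le1.\tag{15}$$
Take $\delta_k=\delta\min(1,a^{l-k+1})$ for $k\le d$, and $\delta_{d+1}=\delta$. The last sum in (14) is at most
$$\delta^2\Big\{a^{2l}H_l+\sum_{j>l}(aq)^j\Big\}\le\frac{\delta^2}{n(1-aq)} .$$
So (14) is at most $1/2$ for a small constant $\delta$. Since $\nu_{d+1}=bp\sum_{j\ge d}q^j$,
$$\sum_k\nu_k\delta_k\ge\delta bp\,a^lH_l\ge\delta bpa\,(H_l/n)^{1/2}.$$

It remains to check that $(H_l/n)^{1/2}\ge r_n/C$.

* If $q<a$, this follows from $H_l\ge1$.
* If $q=a$, (15) gives $H_l=l+1\ge(\log n)/C$.
* If $q>a$, (15) shows that $n(aq)^l$ is of exact order one. Then $H_l/n$ is of exact order $q^{2l}$, which is of exact order $r_n^2$.

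Combining the two choices of $(\delta_k)$ proves the lower bound.

*Theorem 4(a).* Put $j=\min\{d,\lceil-\log n/\log a\rceil\}$ and $\epsilon=\min(B,q)\,j^{-\alpha}$. Take $\nu_1=b(1-\epsilon)$, $\nu_{j+1}=b\epsilon$ and all other $\nu_k=0$. This model belongs to $\mathcal G(p,\rho)$.

Let $\delta_k=\delta1\{k>j\}$. The bound (14) is zero if $j=d$, and at most $\delta^2/(1-b)^2$ otherwise. The change in $\phi_t$ is $\delta b\epsilon$, which has the required order. ∎

### S8 Proof of Theorem 4(b)

Fix a small $\epsilon>0$. For $2^j\le s<2^{j+1}$, define a kernel on the positive integers by
$$Q(s,2^{j+2})=\epsilon2^{-\alpha j},\qquad Q(s,s+1)=1-\epsilon2^{-\alpha j}.$$
The probability of a gap longer than $k$ is at most $4\epsilon k^{-\alpha}$.

Started at $2^j$, the chain reaches $2^{j+1}$ with probability at most $\exp\{-\epsilon2^{(1-\alpha)j}\}$, and otherwise it jumps to $2^{j+2}$. These bounds are summable in $j$ because $\alpha<1$.

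Let $y_s$ be the probability that the chain started at $s$ visits only finitely many occasions $2^j$ with $j$ odd. Then $y_s=\sum_uQ(s,u)y_u$. Also $y_{2^j}\to1$ along even $j$, and $y_{2^j}\to0$ along odd $j$. Hence $y_t\ne y_{t+1}$ for some $t$.

Put $g_s=1+\epsilon y_s$ and $\phi_s=(a+b)/2$, and define
$$Q'(s,u)=Q(s,u)\,g_u/g_s,\qquad \phi_s'=\phi_s\,g_s/g_{s+1}.$$
Then $Q'$ is a transition kernel. In each of the two specifications, let capture probabilities be the hazards of the kernel, given the occasion of last capture.

For small $\epsilon$, both specifications belong to $\mathcal G(p,\rho)$ for every $K$, since moving the mass beyond $K$ to $K+1$ only shortens gaps. Their data distributions depend only on the products $Q(s,u)S(s,u)$ and $Q'(s,u)S'(s,u)$, which are equal. However, $\phi_t'\ne\phi_t$. ∎
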